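\documentclass[aps,amssymb,fleqn]{revtex4}
\usepackage{amsmath}

\def\tr{\mathop{\rm tr}\nolimits}
\def\adj{\mathop{\rm adj}\nolimits}
\def\vol{{\rm vol}}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\half{\tfrac12}

\begin{document}
\title{Positive energy in fully nonlinear, fourth order $D=3$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure quadratic curvature $D=3$ gravity and its massive extension are known to have positive energy as free
theories. We derive an exact spinor identity that governs the sign of the energy in the nonlinear theories, for every
graviton mass $m\ge0$ and every Chern-Simons coefficient. It defines a quasi-local energy whose quadratic part,
at $m=0$, is the Hamiltonian of Deser's massless mode. In vacuum, this energy is non-negative on all discs if and only if
$G_{00}+|G_{0i}|\le4m^2$. For $m>0$, that inequality yields a positive energy theorem, with rigidity, for
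asymptotically conical data on the plane; time-symmetric vacuum solutions need no curvature assumption at all. For
$m=0$, the only such data obeying it are flat. Both global statements fail for general solutions of the constraints.
\end{abstract}
\maketitle

An action is usually called ghost-free when the Hamiltonian of its small oscillations is positive. This test says
nothing about fields of finite strength, and it is least reassuring for fourth order actions, whose exact
Hamiltonians are linear in some of the momenta. In General Relativity, the gap between linear and exact positivity
was closed by the positive energy theorem \cite{PET}. We address the same gap for the $D=3$ models that
pass the linear test: the ``new massive gravity'' of Bergshoeff, Hohm and Townsend \cite{BHT}, and its pure quadratic
limit, which Deser \cite{Deser} showed to propagate one massless mode of positive energy.

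Later work extended the linear analysis to Chern-Simons terms and supergravity \cite{sugra}, and counted the
nonlinear degrees of freedom. The massive model keeps its two \cite{BC,dR}, and its conformal mode becomes a cubic
Galileon in a decoupling limit \cite{dR}. The pure quadratic model loses its linearized Weyl invariance and
acquires a second mode on curved backgrounds \cite{DEG,HRTZ}; Deser, Ertl and Grumiller \cite{DEG} left the sign of
the resulting Hamiltonian open. Witten's spinor method has been tried on the third order, topologically massive, theory,
where it gave expressions of no manifest sign \cite{TMG}. We know of no earlier positivity theorem for the nonlinear
fourth order models.

Our purpose is to supply one. We replace Witten's Dirac equation by its complement, the tangential part of the twistor
equation. The idea of basing a quasi-local energy on such ``holomorphic'' spinors is due to Dougan and Mason \cite{DM}, in
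$D=4$ General Relativity. With this choice, the fourth order constraints equal a divergence minus a square and
one curvature term. No expansion or symmetry is involved. We obtain a necessary and sufficient
condition for quasi-local positivity (I), a positive energy theorem for $m>0$ (II), a rigidity theorem for $m=0$ (III), and a
regime in which the curvature condition follows from the field equations (IV). Existence of the spinors, and the
counterexamples, are treated in the Appendix.

The models are
\begin{equation}\label{action}
I=\half\int d^3x\sqrt{-g}\,\big(G^{\mu\nu}S_{\mu\nu}-m^2R\big)+\beta I_{CS}+I_{\rm matter},\qquad
S_{\mu\nu}=R_{\mu\nu}-\tfrac14g_{\mu\nu}R .
\end{equation}
The signature is $(-++)$, frame indices are $a,b=0,1,2$ and $i,j=1,2$, and $\epsilon_{012}=1$. At $\beta=0$ the graviton mass is
$m$, and $m=\beta=0$ is the model of \cite{Deser}. In terms of the Cotton tensor $C_{ab}=\epsilon_a{}^{cd}\nabla_cS_{db}$,
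the field equations are
\begin{equation}\label{eom}
\E_{ab}\equiv\epsilon_a{}^{cd}\nabla_cC_{db}-(\adj S)_{ab}-m^2G_{ab}+\beta C_{ab}=T_{ab},
\end{equation}
which also fixes the normalization of $I_{CS}$. Here $\adj S$ is the cofactor matrix of $S^a{}_b$. Its trace is
$\sigma_2(S)$, the second elementary symmetric function of the eigenvalues, so the trace of (\ref{eom}) is
\begin{equation}\label{trace}
\sigma_2(S-m^2g)=3m^4-T^a{}_a .
\end{equation}
Matter, if present, is assumed to obey the dominant energy condition.

Let $\Sigma$ be a spacelike surface with unit normal $e_0$, and write $J_i=G_{0i}$. The curvature condition we shall meet is
\begin{equation}\label{H}
G_{00}+|J|\le4m^2 .
\end{equation}
To interpret it, vary the metric by $\delta g=2ug$. The trace of $\E$ changes by
$-(G^{\mu\nu}+2m^2g^{\mu\nu})\nabla_\mu\nabla_\nu u$ plus lower derivatives, so the kinetic coefficient of the conformal
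mode is $2m^2-G_{00}$. At $m=0$, its vanishing is the bifurcation condition of \cite{DEG}, and (\ref{H}) says that
this mode is not a ghost and that its drift velocity $G^{0i}/G^{00}$ is at most that of light. For $m>0$, (\ref{H}) holds
whenever the mode is not a ghost and $|J|\le2m^2$. It places no lower bound on $G_{00}$.

We represent real commuting two-component spinors by complex numbers, with
\[
\gamma_0\psi=i\psi,\qquad\gamma_1\psi=\psi^*,\qquad\gamma_2\psi=i\psi^*,\qquad\bar\psi\chi=-{\rm Im}(\psi^*\chi).
\]
Then $\gamma_a\gamma_b=g_{ab}+\epsilon_{abc}\gamma^c$ and $\overline{\gamma_a\psi}=-\bar\psi\gamma_a$. The bilinear
$\bar\psi\chi$ is antisymmetric, $\bar\psi\gamma_a\chi$ is symmetric, and $\bar\psi\gamma^a\psi$ is a future null vector with
time component $|\psi|^2$. Define the matrix one-forms
\[
e=e^a\gamma_a,\qquad f=S^a{}_be^b\gamma_a,\qquad c=C^a{}_be^b\gamma_a,
\]
and $D=d+\frac14\omega^{ab}\gamma_a\gamma_b$. Wedge signs between matrix forms will be omitted. The absence of torsion, the
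$D=3$ relation between the Riemann and Schouten tensors, the definition of $C$, and the symmetry of $S$ and $C$ read
\begin{equation}\label{struct}
De=0,\qquad D^2=\half ef,\qquad Df=ec,\qquad ef=fe,\qquad ec=ce .
\end{equation}
To a symmetric tensor $A$ associate the two-form $[A]=\half A^{ab}\epsilon_{acd}\,e^c\wedge e^d\,\gamma_b$. Contracting two
$\epsilon$'s gives
\begin{equation}\label{dict}
ee=2[g],\qquad ef=-[G],\qquad ec=-[C],\qquad ff=2[\adj S],\qquad Dc=-[\epsilon\nabla C],
\end{equation}
where $\epsilon\nabla C$ is the first term of (\ref{eom}). Therefore
\begin{equation}\label{formeq}
Dc+\half ff-m^2ef+\beta ec=-[\E].
\end{equation}
[As a check on (\ref{eom}), the integral of $G^{\mu\nu}S_{\mu\nu}$ has the first order form
$\int\tr(-2fD^2+\half eff+c\,De)$, as in \cite{HRTZ}. Varying $c,f,\omega$ gives the first three of (\ref{struct}), and
varying $e$ gives $Dc+\half ff$.]

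From now on all forms are pulled back to $\Sigma$, where $e^0=0$, $\omega^{0j}=K_{jk}e^k$ and $\vol=e^1\wedge e^2$.
By {\it initial data} we mean a smooth metric, second fundamental form $K_{ij}$, and components $S_{ai},C_{ai}$ on $\Sigma$ that
obey the pullbacks of (\ref{struct}) and of (\ref{formeq}) with $\E=T$. These are the constraints. They determine
$G_{00}=S_{11}+S_{22}$, $J_i=S_{0i}$ and $C_{00}=C_{11}+C_{22}$. Every spacelike surface in a solution carries such data, but we do
not assume that data can be evolved. On $\Sigma$,
\begin{equation}\label{sand}
\bar\psi[A]\psi=-A_{0a}\,\bar\psi\gamma^a\psi\;\vol .
\end{equation}

Turning to the identity, let $\psi$ and $\eta$ be spinor fields on $\Sigma$ satisfying
\begin{equation}\label{tw}
D\psi=e\eta .
\end{equation}
Two of these four real equations define $\eta$; the other two form an elliptic system for $\psi$. Introduce the spinor
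one-form
\[
\phi=D\eta+\half f\psi=\phi_1e^1+\phi_2e^2 .
\]
Applying $D$ to (\ref{tw}) gives $e\phi=0$, that is, $\phi_2=\gamma^0\phi_1$. Hence
\begin{equation}\label{square}
\bar\phi\wedge\phi=2|\phi_1|^2\,\vol=|\phi|^2\,\vol,\qquad |\phi|^2\equiv|\phi_1|^2+|\phi_2|^2 .
\end{equation}
This is the source of positivity. Expanding the left side, and differentiating $\phi$, we also have
\begin{equation}\label{expand}
\bar\phi\wedge\phi=\overline{D\eta}\wedge D\eta+\overline{D\eta}\wedge f\psi-\tfrac14\bar\psi ff\psi,\qquad
D\phi=\half ec\psi .
\end{equation}
Next, (\ref{struct}), (\ref{tw}) and $\overline{D\psi}=-\bar\eta e$ give five exterior derivatives:
\begin{align}
d(\bar\eta D\eta)&=\overline{D\eta}\wedge D\eta+\half\bar\eta\,ef\,\eta,\nonumber\\
d(\bar\eta f\psi)&=\overline{D\eta}\wedge f\psi+\bar\eta\,ec\,\psi-\bar\eta\,ef\,\eta,\nonumber\\
d(\bar\psi c\psi)&=\bar\psi(Dc)\psi-2\bar\eta\,ec\,\psi,\label{five}\\
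d(\bar\psi e\eta)&=-\bar\eta\,ee\,\eta+\half\bar\psi\,ef\,\psi,\nonumber\\
d(\bar\psi\phi)&=\half\bar\psi\,ec\,\psi .\nonumber
\end{align}
The terms $\bar\eta\,ec\,\psi$, which have no sign, cancel in the combination
\begin{equation}\label{A}
\A=\bar\eta D\eta+\bar\eta f\psi+\half\bar\psi c\psi-m^2\bar\psi e\eta+\beta\bar\psi\phi .
\end{equation}
By (\ref{expand}), what remains is
\begin{equation}\label{dA}
d\A=\bar\phi\wedge\phi+\bar\eta\big(m^2ee-\half ef\big)\eta+\half\bar\psi\big(Dc+\half ff-m^2ef+\beta ec\big)\psi .
\end{equation}
The last bracket is precisely (\ref{formeq}). Write $\xi^a=\bar\psi\gamma^a\psi$ and $\zeta^a=\bar\eta\gamma^a\eta$.
For any compact region $U\subset\Sigma$ with smooth boundary, (\ref{dict}), (\ref{sand}) and (\ref{square}) then give
\begin{equation}\label{main}
Q[U,\psi]\equiv2\oint_{\partial U}\A=\int_U\Big\{2|\phi|^2+\big[(4m^2-G_{00})\zeta^0-J_i\zeta^i\big]+T_{0a}\xi^a\Big\}\vol .
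\end{equation}

The last term is the energy of matter along $\xi$, so we call $Q$ the quasi-local energy. The square bracket is non-negative
for all future null $\zeta$ exactly when (\ref{H}) holds. If (\ref{H}) fails at a point $p$, choose $\eta(p)$ to make the bracket
negative. The Appendix provides a local solution of (\ref{tw}) with this $\eta(p)$ and with $\psi(p)=0=\phi(p)$, so the whole
integrand is negative near $p$. We have proved:

\smallskip
(I) {\it Let $m\ge0$ and $\beta$ be arbitrary. If (\ref{H}) holds on $U$, then $Q[U,\psi]\ge0$ for every solution of (\ref{tw})
on $U$. If it fails at a point, then $Q<0$ for some solution on all sufficiently small discs about that point.}
\smallskip

Consider first the pure quadratic case, $m=\beta=0$, in vacuum. To recover the result of \cite{Deser}, expand about a flat plane with
$\psi$ constant at lowest order. Both $\eta$ and $G$ are of first order, so the square bracket in (\ref{main}) is cubic.
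The linearized field equation says that $C_{ab}$ is curl-free. Being symmetric and traceless, it equals
$\partial_a\partial_bs$, with $\Box s=0$. Since $C_{00}=\epsilon^{ij}\partial_iJ_j$, the field $s$ is Deser's propagating variable, up
to a constant multiple of $\sqrt{-\nabla^2}$. With $w=x+iy$ and $\partial=\partial/\partial w$, the second of (\ref{expand}) becomes
\[
\partial\phi_1=\psi\,\partial\bar\partial s+\tfrac i2\psi^*\bar\partial\dot s .
\]
For decaying fields, Plancherel's theorem and an average over $\psi$ and $i\psi$ give
$Q=|\psi|^2\int d^2x\,(\dot s^2+|\nabla s|^2)$. Thus $2|\phi|^2$ is a positive completion, to all orders, of the free Hamiltonian.
The square bracket is the only gravitational term that can have the wrong sign.

Nor is (\ref{H}) empty at $m=0$. The Lifshitz metrics \cite{Lif}
\[
ds^2=-r^{2z}dt^2+dr^2/r^2+r^2dx^2,\qquad z^2-3z+1=0,
\]
have $G^\mu{}_\nu={\rm diag}(1,z,z^2)$ and $\epsilon\nabla C=\adj S={\rm diag}(1-2z,-z^2,z^2(z-1))$. They solve the pure quadratic theory with
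$G_{00}=-1$ and $J=0$. So (I) gives $Q\ge0$ on compact regions for all nearby data, where both modes of \cite{DEG} are
present.

For global statements we write (\ref{tw}) in isothermal coordinates, $e^1+ie^2=\Omega\,dw$. Then
$\omega^{12}=\partial_y\ln\Omega\,dx-\partial_x\ln\Omega\,dy$, and the frame components of $D\psi$ are
\begin{align*}
\Omega D_1\psi&=\partial_x\psi-\tfrac i2\psi\,\partial_y\ln\Omega+\half\Omega(iK_{11}-K_{12})\psi^*,\\
\Omega D_2\psi&=\partial_y\psi+\tfrac i2\psi\,\partial_x\ln\Omega+\half\Omega(iK_{12}-K_{22})\psi^* .
\end{align*}
Equation (\ref{tw}) says that $D_1\psi=\eta^*$ and $D_2\psi=i\eta^*$. With $\psi=\Omega^{1/2}\chi$, it becomes
\begin{align}
&\bar\partial\chi+b\chi^*=0,\qquad b=\tfrac i4\Omega\,(K_{11}-K_{22}+2iK_{12}),\label{vekua}\\
&\eta^*=\Omega^{-1/2}\big[\partial\chi+\chi\,\partial\ln\Omega+\tfrac i4\Omega(K_{11}+K_{22})\chi^*\big].\label{eta}
\end{align}

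We call data {\it asymptotically conical} if $\Sigma$ is the whole $w$-plane and there are $\alpha>-1$, $\Omega_0>0$ and $0<\delta<1$ such that,
with $r=|w|$ and $L=r^{1+\alpha}$,
\begin{equation}\label{fall}
\Omega=\Omega_0r^\alpha\big(1+O(r^{-\delta})\big),\quad K_{ij}=O(r^{-\delta}L^{-1}),\quad
S_{ai}=O(r^{-\delta}L^{-2}),\quad C_{ai}=O(r^{-\delta}L^{-3}).
\end{equation}
Each coordinate derivative of an error term is to gain a factor $1/r$. Here $L$ is proportional to the proper radius, and the total
angle at infinity is $2\pi(1+\alpha)$. As in Einstein gravity \cite{DJH}, this angle measures the total energy,
\begin{equation}\label{energy}
E=2\pi m^2\alpha .
\end{equation}
Positive energy means an angle {\it excess}, because the Einstein term in (\ref{action}) has the reversed sign. Indeed, the
linearized constraint equates $\int T_{00}$ to $-m^2$ times the total Gauss curvature, and the latter is $-2\pi\alpha$.

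For each complex $\chi_0\ne0$, the Appendix gives a nowhere vanishing solution $\chi=\chi_0+O(r^{-\delta})$ of (\ref{vekua}), real-linear in
$\chi_0$. These solutions therefore span the spinors at every point. By (\ref{eta}),
\begin{equation}\label{etaas}
\eta^*=\Omega^{-1/2}\Big[\frac{\alpha\chi_0}{2w}+O(r^{-1-\delta})\Big].
\end{equation}
So $\psi$, $\eta$ and $D\eta$ are of order $r^{\alpha/2}$, $r^{\alpha/2}L^{-1}$ and $r^{\alpha/2}L^{-2}$. The circle of coordinate radius $r$ has
length $O(L)$, so each term of (\ref{A}) other than the $m^2$ term contributes $O(r^\alpha/L)=O(1/r)$ to $Q$. For the $m^2$ term we use
$\bar\psi e\eta=-{\rm Im}(\Omega\psi^*\eta^*dw)$, which gives
\begin{equation}\label{ein}
\oint\bar\psi e\eta=-\pi\alpha\,\Omega_0|\chi_0|^2r^\alpha+O(r^{\alpha-\delta}).
\end{equation}
The quasi-local energy of the disc $|w|\le r$ is thus
\begin{equation}\label{Qr}
Q_r=E\,\Omega_0|\chi_0|^2r^\alpha+O(m^2r^{\alpha-\delta})+O(1/r).
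\end{equation}
In particular, $Q_r/|\psi|^2\to E$. We can now state the global results. Data will be called {\it flat} if $S_{ai}$, $C_{ai}$ and $T_{0a}$ vanish
and the metric and $K_{ij}$ are induced by a spacelike immersion in Minkowski space.

\smallskip
(II) {\it Let $m>0$. Asymptotically conical data obeying (\ref{H}) have $E\ge0$, and $E=0$ only if they are flat.}

\smallskip
(III) {\it Let $m=0$. Asymptotically conical data obeying (\ref{H}) are flat.}
\smallskip

If $m>0$ and $-1<\alpha<0$, the first term of (\ref{Qr}) dominates and makes $Q_r$ negative, contrary to (I). This proves $E\ge0$.

In the remaining cases, $\alpha=0$ or $m=0$, we have $Q_r\to0$. The three non-negative terms of (\ref{main}) must then vanish
everywhere, for every $\chi_0$. In particular $\phi=0$ and $T_{0a}=0$. Since the $\psi$'s span, $f$ vanishes on any open set where all the
$\eta$'s do. We claim that they vanish on all of $\Sigma$.

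For $m>0$, the $\eta$'s vanish wherever (\ref{H}) is strict. On that open set $f=0$, and hence $G_{0a}=0$. The closed set
$\{G_{0a}=0\}$ is therefore non-empty, because (\ref{H}) is strict at large $r$. It is also open, because (\ref{H}) is strict near each of
its points. So it is all of $\Sigma$, and the claim follows.

For $m=0$, we first show that $\alpha=0$. Since $\phi=0$, we have $D\eta=-\half f\psi=O(r^{\alpha/2-\delta}L^{-2})$. On the positive
real axis the connection terms in $D_1$ are $O(r^{-\delta}L^{-1})$, so differentiating (\ref{etaas}) gives
\[
|D_1\eta|=\tfrac14|\alpha|(2+\alpha)\,\Omega_0^{-3/2}|\chi_0|\,r^{\alpha/2}L^{-2}+O(r^{\alpha/2-\delta}L^{-2}).
\]
The two estimates agree only if $\alpha=0$. Now the fourth line of (\ref{five}) reads
\[
d(\bar\psi e\eta)=\big(-2|\eta|^2+\half G_{0a}\xi^a\big)\vol .
\]
By (\ref{H}), neither term on the right is positive, while by (\ref{ein}) their integral is zero. So $\eta=0$ here too.

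In both cases, then, $f=0$. By (\ref{struct}) $D$ is flat, and in a parallel frame $e^a=dX^a$; the map $X$ is the required immersion.
Also $ec=Df=0$, so $C_{0a}=0$ and $C_{ij}$ is traceless. The constraint (\ref{formeq}) reduces to $Dc=0$. Its spatial components say
that $\Omega^2(C_{11}-iC_{12})$ is an entire function of $w$, and by (\ref{fall}) this function tends to zero. Thus $c=0$, which
completes the proof of (II) and (III).

So far we have used only the constraints. For data lying in a smooth spacetime, the trace equation does much of the work of
(\ref{H}). Put $B=S-m^2g$, so that $B_{11}+B_{22}=G_{00}-2m^2$ and $B_{0i}=J_i$. Then (\ref{trace}) is
\[
B^0{}_0\,(G_{00}-2m^2)+\det B_{ij}+|J|^2=3m^4-T^a{}_a .
\]
Where $G_{00}=2m^2$, the matrix $B_{ij}$ is traceless and $\det B_{ij}\le0$. If $T^a{}_a\le0$, such a point must have $|J|\ge\sqrt3\,m^2$.
Suppose instead that $|J|<\sqrt3\,m^2$ on all of $\Sigma$. Then $G_{00}$, which tends to zero at infinity, never reaches $2m^2$, and
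(\ref{H}) holds because $2+\sqrt3<4$. Since $J$ vanishes with $K_{ij}$, by the Codazzi equation, we conclude:

\smallskip
(IV) {\it Let $m>0$, and let $\Sigma$ be an asymptotically conical surface in a smooth solution with $T^a{}_a\le0$. If
$|J|<\sqrt3\,m^2$ on $\Sigma$, then $E\ge0$, with equality only for flat data. In particular, this holds for every time-symmetric
vacuum solution, however strongly curved.}
\smallskip

Taken together, these results carry the free field positivity of \cite{BHT,Deser} over to the exact theories, and locate its boundary.
For $m>0$, the vacuum lies well inside the region (\ref{H}) and is that region's only zero of the energy. For $m=0$, quasi-local positivity
survives on curved solutions such as the one above, but flat space sits on the edge of the region and is isolated there. Every non-flat,
asymptotically conical, $m=0$ configuration contains discs of negative quasi-local energy, by (I) and (III). This answers, in
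quasi-local form, the question left open in \cite{DEG}.

We close with four remarks. (A) Some curvature condition is needed in (II) and (III). The Appendix constructs vacuum data with
any $E$ in $(-2\pi m^2,0)$ when $m>0$, and non-flat asymptotically conical data when $m=0$. The former are time-symmetric, so by (IV) they
lie in no smooth spacetime: they cross the ghost threshold $G_{00}=2m^2$. We have not decided whether smooth solutions with large $|J|$ can have
$E<0$. Nor do we claim that (\ref{H}) is preserved in time, or treat total energy for other topologies.
(B) The vanishing of $\lim Q_r$ at $m=0$ is a $D=3$ counterpart of the zero-energy theorem of \cite{BHS}. The closest analog of (III) known to us is Riemannian:
complete critical metrics of $\int\sigma_2(S)$ with $R\ge0$ are flat \cite{CMM}.
(C) A cosmological term is easily included in (I). The same rules give $d(\bar\psi e\psi)=-2\bar\eta\,ee\,\psi$ and
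$d(\bar\psi D\eta)=\bar\eta\,ef\,\psi$. Adding $k(m^2\bar\psi e\psi+\bar\psi D\eta)$ to $\A$, with $k$ constant, therefore replaces $\eta$ by
$\eta-k\psi$ in the middle term of (\ref{dA}), and $\E$ by $\E+k^2G+4k^2m^2g$. At $k^2=m^2$ the Einstein term cancels. This leaves the quadratic model
with a cosmological constant, whose $AdS$ vacuum $G=4k^2g$ obeys (\ref{H}) strictly. We have not evaluated the flux at $AdS$ infinity.
(D) Our results are classical, and concern only the ghost-freedom asserted in \cite{Deser}. They do not establish its power-counting finiteness.

\appendix*
\section{}

We first solve (\ref{vekua}), using standard facts about generalized analytic functions \cite{Vekua}. The Cauchy transform
\[
({\cal C}h)(w)=\frac1\pi\int\frac{h(w')}{w-w'}\,d^2w'
\]
inverts $\bar\partial$. It maps bounded functions that are $O(r^{-1-\delta})$ to uniformly H\"older functions that are $O(r^{-\delta})$.
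By (\ref{fall}), $b=O(r^{-1-\delta})$. Hence $\chi\mapsto{\cal C}(b\chi^*)$ is a compact real-linear operator on bounded continuous
functions, and the Fredholm alternative applies to
\[
\chi+{\cal C}(b\chi^*)=\chi_0 .
\]
Given a solution, put $h={\cal C}(b\chi^*/\chi)$, with the ratio set to zero where $\chi=0$. Then $\chi\exp h$ is entire and tends to
$\chi_0$, so $\chi=\chi_0\exp(-h)$. The homogeneous equation thus has only the zero solution. A unique solution exists for every $\chi_0$, and it
has no zeros if $\chi_0\neq0$. Interior elliptic estimates on the annuli $r<|w|<2r$, rescaled to unit size, give smoothness and the
differentiated form of $\chi-\chi_0=O(r^{-\delta})$.

For the local solutions used in (I), center the coordinates at $p$ and put $\chi=w^nh$, with $n=1$ or $2$. Then
$\bar\partial h+b_nh^*=0$, where $b_n=b\,(w^*/w)^n$ is bounded. On a small disc, to which we restrict ${\cal C}$, the equation
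\[
h=h_0-{\cal C}(b_nh^*)+{\cal C}(b_nh^*)(0)
\]
is solved by contraction, for any complex $h_0$. The resulting $\chi=h_0w^n+o(r^n)$ is a weak, hence smooth, solution of (\ref{vekua}). For
$n=1$ it has $\psi(p)=0$ and $\eta(p)=\Omega^{-1/2}h_0^*$, by (\ref{eta}). For $n=2$ it has $\psi(p)=\eta(p)=0$ and
$\phi_1(p)=2\Omega^{-3/2}h_0^*$. A sum of the two therefore has $\psi(p)=\phi(p)=0$ and any desired $\eta(p)$.

Finally, we construct the data of remark (A). Take $\beta=0$, no matter, and $K_{ij}=S_{0i}=C_{ij}=0$. The equation $Df=ec$ defines
$C_{0j}=\epsilon^{kl}\nabla_kS_{lj}$, and the momentum constraints $\E_{0i}=0$ hold identically. With $\kappa$ the Gauss curvature, the remaining
constraints are
\begin{equation}\label{con}
S_{11}+S_{22}=\kappa,\qquad\nabla^i\nabla^j(\kappa\delta_{ij}-S_{ij})+\det S_{ij}-m^2\kappa=0 .
\end{equation}
Let the metric be $da^2/P^2+a^2d\theta^2$, let $\tau=a^2/2$, and let a dot now denote $d/d\tau$. Then $\kappa=-P\dot P$. Choose $S_{ij}$ diagonal, with
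angular component $v(\tau)/2\tau$ and radial component $\kappa-v/2\tau$. The radial component of $\nabla^j(\kappa\delta_{ij}-S_{ij})$ is
$P(\dot v+P\dot P)/a$, so (\ref{con}) becomes the system
\begin{equation}\label{ode}
P(\dot v+P\dot P)+m^2(P-1)=W,\qquad\dot W=\frac v{2\tau}\Big(\dot P+\frac v{2\tau P}\Big).
\end{equation}
Take $v=\varepsilon v_0$, with $v_0$ smooth and supported in $1<\tau<2$, and $m^2=\lambda\varepsilon^3$. Start from the flat disc, $P=1$ and $W=0$ for $\tau\le1$.
For small $\varepsilon$ the solution exists up to $\tau=2$ and depends smoothly on the parameters. Setting $Y=v+\half(P^2-1)$, we have
$P\dot Y=W-m^2(P-1)$, and to second order
\[
W=-\frac{v^2}{4\tau}+O(\varepsilon^3),\qquad\dot Y=-\frac{v^2}{4\tau}+O(\varepsilon^3),\qquad P=1-v+Y-\half v^2+O(\varepsilon^3).
\]
Insert these in the second of (\ref{ode}). The quadratic terms integrate to zero, and the cubic ones give
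\begin{equation}\label{W}
W(2)=\int\frac v{2\tau}\Big(-\frac{v^2}{4\tau}-v\dot v+\frac{v^2}{2\tau}\Big)d\tau+O(\varepsilon^4)
=-N\varepsilon^3+O(\varepsilon^4),\qquad N=\frac1{24}\int\frac{v_0^3}{\tau^2}\,d\tau ,
\end{equation}
uniformly for bounded $\lambda$. For $\tau\ge2$, $W$ is constant and $P^2\dot P=W-m^2(P-1)$.

For $m>0$, choose $v_0$ with $N>0$, so that $W(2)/m^2=-N/\lambda+O(\varepsilon)$. By continuity, for small $\varepsilon>0$ we can adjust $\lambda$ to make
this ratio equal any prescribed $\alpha\in(-1,0)$. Then $P$ stays positive and tends to $1+\alpha$ exponentially in $\tau$, so the data are
asymptotically conical with $E=2\pi m^2\alpha<0$. A constant rescaling of lengths preserves (\ref{con}) and $\alpha$, and brings $m$ to any
positive value.

For $m=0$, take $v_0=v_+-\mu v_-$, with non-zero $v_\pm\ge0$ of disjoint supports. Then $N$ changes sign at some $\mu>0$. By (\ref{W}) and continuity, for every
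small $\varepsilon$ some nearby $\mu$ gives $W(2)=0$. The data are then exactly conical for $\tau\ge2$, and they are not flat, since $v\ne0$.

\end{document}
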